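\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\TT}{\boldsymbol{\Theta}}

\title[Endo-classes and the Jacquet--Langlands correspondence]
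{Endo-classes and the local Jacquet--Langlands correspondence:
a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50}
\keywords{Jacquet--Langlands correspondence, endo-class, simple character,
interior lift, rectifier}

\begin{document}

\begin{abstract}
We give a short proof that the local Jacquet--Langlands correspondence preserves
endo-classes. This was reduced to a special case by S\'echerre and Stevens, using
congruences modulo primes, and then completed by Dotto. Our proof uses complex
representations only and treats all discrete series at once. It rests on one
observation: the trace of a root of unity on the isotypic space of a simple
character is an average of the Harish-Chandra character over a subgroup of the
centralizer of that root of unity. The same identity shows that, on inertial
classes with a given endo-class, the correspondence is the twist by a single
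character. We recover from this the S\'echerre--Stevens description of the
correspondence for all essentially tame discrete series, up to unramified twist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a non-Archimedean local field $F$, of any characteristic, and a central
division $F$-algebra $D$ of reduced degree $d$. Put $G=\GL_m(D)$, $n=md$ and
$G'=\GL_n(F)$. We write $\Dd(G)$ for the discrete series of $G$, that is, the set
of classes of its irreducible, essentially square integrable complex
representations, and
\[
\Dd(G)\to\Dd(G'),\qquad \pi\mapsto\pi',
\]
for the Jacquet--Langlands correspondence \cite{DKV,Ba02}.

Type theory describes a discrete series representation, up to unramified twist,
by two invariants: an endo-class \cite{BH96,BSS}, and a Galois orbit of characters
of the multiplicative group of a finite field. One would like to know how the
correspondence acts on them. In depth zero the answer is due to Silberger--Zink
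\cite{SiZi03} and Bushnell--Henniart \cite{BH0}. In positive depth, the first
results dealt with cases where $\pi$ and $\pi'$ are both cuspidal
\cite{BH05,BH11,IT}, since the trace of a cuspidal representation can be computed
from an inducing type. The following statement was conjectured in \cite{BSS}.

\begin{thA}
For every $\pi\in\Dd(G)$, the representations $\pi$ and $\pi'$ have the same
endo-class.
\end{thA}

The known proof has two stages. S\'echerre and Stevens \cite[Theorem~A]{SS} showed
that the statement holds in general if it holds for cuspidal representations of
parametric degree $n$ and torsion number $1$. They connect any two representations
of the same endo-class by a chain of congruences modulo various primes, carry the
chain across the correspondence by a theorem of M\'\i nguez and S\'echerre
\cite{MSj}, and then compare character formulas for cuspidal representations.
Dotto \cite{Do} settled the remaining case by a reduction to split groups.

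In this article we prove Theorem~A directly (Theorem~\ref{thmA}). The reduction
theorem of \cite{SS} follows, since we obtain its conclusion without its
hypothesis.

\subsection{}
Here is the argument. Let $\theta$ be a maximal simple character of $G$, defined
on a pro-$p$ group $H^1$, and let $\pi^\theta$ be the $\theta$-isotypic space of
$\pi$. Let $\zeta$ be a root of unity of order prime to $p$ which normalizes
$\theta$ and generates a field $K$, and let $H^1_K$ be its centralizer in $H^1$.
Every element of $\zeta H^1$ is conjugate under $H^1$ to an element of
$\zeta H^1_K$, and this gives
\begin{equation}\label{intro}
\tr(\zeta\mid\pi^\theta)=\int_{H^1_K}\theta(u)^{-1}\,\tr\pi(\zeta u)\,du .
\end{equation}
Let $\theta'$ be the transfer of $\theta$ to $G'$. If $K$ splits $D$, the
centralizers of $K$ in $G$ and $G'$ are isomorphic, and the isomorphism can be
chosen to match the restrictions of $\theta$ and $\theta'$. The character relation
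then says that the integrals \eqref{intro} for $(\pi,\theta)$ and $(\pi',\theta')$
agree up to sign. If $\theta'$ has the endo-class of $\pi'$, a computation in a
finite general linear group shows that the second is nonzero for some $\zeta$.
Hence $\pi$ contains $\theta$. To have room for a large enough $K$, we first
replace $\pi$ by a longer segment on the same cuspidal representation.

Formula \eqref{intro} asks for no knowledge of the function $\tr\pi$, so it makes
no difference whether $\pi$ is cuspidal. This is why modular representations and
cuspidal character formulas both disappear from the proof. In return, we use the
character relation on all regular classes, not only the elliptic ones, together
with the local integrability of characters.

\subsection{}
The same identity determines the second invariant. Fix an endo-class $\TT$ of
degree dividing $n$, and maximal $\beta$-extensions $\kappa,\kappa'$ for it in
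$G,G'$. To each discrete series representation of endo-class $\TT$ they attach a
\emph{parametrizing class} $[\alpha]$. This is an orbit, in the character group
$X$ of a certain finite field $\kk$, under a group $\Gamma$ of automorphisms of
$\kk$ (Paragraph~\ref{param}). By Theorem~A, the correspondence induces a
permutation $\Upsilon$ of $\Gamma\backslash X$. We prove the following
(Theorems~\ref{thmB} and~\ref{thmC}).

\begin{thB}
There is a unique $\Gamma$-invariant character $\mu\in X$ such that
$\Upsilon([\alpha])=[\alpha\mu]$ for all $\alpha\in X$.
\end{thB}

\begin{thC}
Suppose that $\TT$ is essentially tame and that $\det\kappa$ and $\det\kappa'$
have $p$-power order. Then $\mu$ is the rectifier of Bushnell and Henniart. In
particular $\mu^2=1$, and $\mu$ depends only on $m$, $d$ and $\TT$.
\end{thC}

Together these give the other result on the explicit correspondence in \cite{SS},
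Theorem~D of that paper. Theorem~B is also known: Dotto \cite{Do} obtains it by
modular methods, in a sharper form which expresses $\mu$ through symplectic signs
for every $\TT$. We do not reprove that expression, nor the description of
endo-classes by congruences in \cite[Theorem~B]{SS}.

\subsection{}
Several ideas used here are borrowed. Comparing characters at elements $\zeta u$
is the method of \cite[Section~6]{BH11}. In depth zero, our argument comes down to
a comparison at regular roots of unity, as in \cite{SiZi03}. Lengthening the
segment comes from \cite{SS}, where it is credited to a suggestion of Henniart,
and so does the divisibility argument at the end of Section~\ref{tame}. Enlarging
the group until the centralizer of $K$ splits is Dotto's idea \cite{Do}.
Lemmas~\ref{push} and~\ref{heis} are classical facts about coprime actions, in the
spirit of \cite{Gl} and \cite{Ho}. Our contribution is to integrate the character
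relation against the simple character, as in \eqref{intro}, and to see that this
suffices.

\section{Notation}

The residue field of $F$ is denoted $\ff$, and its characteristic $p$.
Representations are smooth and complex. Simple characters are defined using a
fixed character $\psi$ of $F$ of level one and, over an unramified extension, the
composite of $\psi$ with the trace.

Put $A=\Mat_m(D)$ and $A'=\Mat_n(F)$. If $K$ is a subfield of one of these
algebras and $Y$ is a subset, $Y_K$ is the set of elements of $Y$ commuting with
$K$. An element of $G$ is \emph{regular} if its reduced characteristic polynomial
is separable. Haar measures on compact groups have mass $1$. The symbol $\times$
denotes normalized parabolic induction, for $p$-adic and for finite general linear
groups.

\section{Preliminaries}\label{prelim}

This section lists the published results that we use. None of them relates types
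to the Jacquet--Langlands correspondence. What is said of $G$ applies to $G'$, by
taking $D=F$.

\subsection{}
Any $\pi\in\Dd(G)$ can be written uniquely as $L(\rho,r)$, with $r$ dividing $m$
and $\rho$ an irreducible cuspidal representation of $\GL_{m/r}(D)$. It is the
irreducible quotient of a product of $r$ unramified twists of $\rho$, forming a
segment that starts at $\rho$. Its Jacquet module for $\GL_{m/r}(D)^r$ is an
unramified twist of $\rho^{\otimes r}$ \cite{Ze,Ta,Ba07}.

\begin{itemize}
\item[(J1)] The character of $\pi$ is a locally integrable function $\tr\pi$,
locally constant on the regular set, whose complement has measure zero
\cite{HC,Le96,Le04}.
\item[(J2)] If $x\in G$ and $x'\in G'$ are regular and have the same reduced
characteristic polynomial, then $\tr\pi(x)=(-1)^{n-m}\tr\pi'(x')$
(\cite{DKV,Ba02}; see \cite[Theorem~2.2]{Ba08}).
\item[(J3)] If $\rho$ is cuspidal and $\rho'=L(\tau,s)$, then
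$L(\rho,r)'=L(\tau,rs)$ for all $r\geq1$ \cite{DKV,Ta,Ba07}.
\end{itemize}

\subsection{}
Let $[\fa,\beta]$ be a simple stratum in $A$, let $E=F[\beta]$, and put $B=A_E$
and $\fb=\fa\cap B$. We assume that the stratum is \emph{maximal}, that is, $\fb$
is a maximal order. (In depth zero, $\beta=0$.) The stratum defines compact open
subgroups $H^1\subseteq J^1\subseteq J$ of $G$. The first two are pro-$p$ groups,
normal in $J$, and $J=\fb^\times J^1$. Let $\theta$ be a simple character of
$H^1$. It is normalized by $J$. There is a unique irreducible representation
$\eta$ of $J^1$ containing $\theta$. Its restriction to $H^1$ is a multiple of
$\theta$, and $(\dim\eta)^2=[J^1:H^1]$. Among the extensions of $\eta$ to $J$ are
the $\beta$-extensions. For all this see \cite{BK,Se1,Se2}.

\begin{itemize}
\item[(S1)] The endo-class of $L(\rho,r)$ is that of $\rho$, and its degree
divides $n$. A discrete series representation which contains $\theta$ has the
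endo-class of $\theta$ \cite[Section~9]{BSS}.
\item[(S2)] In a split general linear group, maximal simple characters with the
same endo-class are conjugate, and the group $J^1$ depends only on $\theta$
\cite[Chapter~2]{BH14}.
\item[(S3)] Let $K\subseteq B$ be an unramified extension of $F$ such that
$K[\beta]$ is a field whose multiplicative group normalizes $\fa$. The restriction
$\theta_K$ of $\theta$ to $H^1_K$, called its \emph{interior lift}, is a simple
character in the $K$-algebra $A_K$. It is attached to $[\fa_K,\beta]$, with groups
$H^1_K$ and $J^1_K$, and its endo-class is a $K/F$-lift of that of $\theta$. If
$K\otimes_FE$ is a field, there is only one such lift. If $K\subseteq E$, interior
lifting commutes with transfer. See \cite[Sections~7 and~9]{BH96} and
\cite[Sections~5 and~6]{BSS}, or the summaries in \cite[2.3]{BH14} and
\cite[Section~2]{Do}.
\end{itemize}

\subsection{}\label{real}
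Let $\TT$ be an endo-class whose degree $g$ divides $n$. Choose a simple character
defining it, with underlying field $E=F[\beta]$. In any central simple algebra of
reduced degree divisible by $g$, we may embed $E$, choose a maximal stratum
$[\fa,\beta]$, and take the transfer $\theta$ of the chosen character. We call
this a \emph{realization} of $\TT$.

Fix a realization in $A$, and let $\ee$ be the residue field of $E$. Write
$B\simeq\Mat_{m_E}(D_E)$ with $D_E$ a division algebra, of residue field $\dd$.
Then $m_E[\dd:\ee]=n/g$ and $J/J^1\simeq\GL_{m_E}(\dd)$.

Choose an unramified extension $L/E$ of degree $n/g$ in $B$ whose ring of integers
lies in $\fb$. It is a maximal subfield of $A$, and $L^\times$ normalizes $\fa$.
Let $\kk$ be its residue field and $K$ the maximal unramified subextension of
$L/F$. Thus
\[
L=K[\beta],\qquad [K:F]=[\kk:\ff]=n/e(E/F).
\]
We identify $\kk^\times$ with the group of roots of unity of order prime to $p$ in
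$K$, a subgroup of $J$. In $\Mat_{m_E}(\dd)$, the field $\kk$ is an extension of
degree $m_E$ of the centre $\dd$. We write $X$ for the character group of
$\kk^\times$, we put $\Gamma=\Gal(\kk/\ee)$, and $[\alpha]$ is the $\Gamma$-orbit
of $\alpha\in X$.

Let $\kk^\circ$ be the set of $\zeta\in\kk^\times$ which generate $\kk$ over
$\ff$. Such a $\zeta$ generates $K$ over $F$, so its centralizer in $G$ is $G_K$.
Its image in $\GL_{m_E}(\dd)$ has an irreducible characteristic polynomial.

\subsection{}\label{param}
Fix a $\beta$-extension $\kappa$. For a representation $\pi$ of $G$, the space
$\V(\pi)=\Hom_{J^1}(\kappa,\pi)$ is a representation of $J/J^1$, and $\V$ is an
exact functor. The $\theta$-isotypic space of $\pi$ is
\begin{equation}\label{tensor}
\pi^\theta\simeq\kappa\otimes\V(\pi)
\end{equation}
as a representation of $J$. The $\beta$-extension $\kappa$ belongs to a coherent
family, with one member in each group $\GL_i(D)$ for which $g$ divides $id$. The
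resulting functors, all denoted $\V$, have the following properties. See
\cite[Section~5]{MSt}, in particular Lemme~5.3 and Remarque~5.17, and also
\cite{ScZi}, \cite[Theorem~7.2]{SS6} and \cite[Theorem~5.6]{SSb}. We need them
only for complex coefficients.

\begin{itemize}
\item[(V1)] If $\rho$ is cuspidal of endo-class $\TT$, then $\V(\rho)$ is the sum
of the distinct $\Gal(\dd/\ee)$-conjugates of an irreducible cuspidal
representation $\sigma$. This gives a bijection between inertial classes of such
$\rho$ and Galois orbits of such $\sigma$.
\item[(V2)] On representations of finite length whose cuspidal supports have
endo-class $\TT$, the functors $\V$ commute with parabolic induction and Jacquet
restriction, for Levi subgroups whose blocks are among these groups $\GL_i(D)$.
\end{itemize}

Let $r$ divide $m_E$ and let $\kk_0$ be the subfield of index $r$ in $\kk$. By
Green \cite{Gr}, an irreducible cuspidal representation $\sigma$ of
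$\GL_{m_E/r}(\dd)$ corresponds to a regular $\Gal(\kk_0/\dd)$-orbit of characters
of $\kk_0^\times$. Composing with $\N_{\kk/\kk_0}$, we get a $\Gal(\kk/\dd)$-orbit
$O(\sigma)\subseteq X$. Every orbit arises from exactly one pair $(r,\sigma)$. We
use the following part of Green's character table (see also \cite{SiZi00}).

\begin{itemize}
\item[(G)] Let $\omega$ be an irreducible representation of $\GL_{m_E}(\dd)$. If
its cuspidal support contains two non-isomorphic representations, then $\omega$ is
properly induced, so $\tr\omega$ vanishes on $\kk^\circ$. If $\omega$ occurs with
multiplicity one in $\sigma^{\times r}$, so that it is attached to the partition
$(r)$ or $(1^r)$, then $\tr\omega=\pm\sum_{\chi\in O(\sigma)}\chi$ on $\kk^\circ$.
\end{itemize}

Let $\pi=L(\rho,r)\in\Dd(G)$ have endo-class $\TT$. Its \emph{parametrizing class}
$X(\pi)$ is the disjoint union of the $O(\sigma)$, for $\sigma$ a component of
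$\V(\rho)$. It is a $\Gamma$-orbit, so it has at most $n$ elements. By (V1), the
map $\pi\mapsto X(\pi)$ induces a bijection from the inertial classes of discrete
series representations of endo-class $\TT$ onto $\Gamma\backslash X$. This is the
parametrization used in \cite{SS}: the simple type of $\pi$ is the tensor product
of a transfer of $\kappa$ with $\sigma^{\otimes r}$.

\section{Traces of roots of unity}

We keep the notation of Paragraphs~\ref{real} and~\ref{param}, and compute
$\tr(\zeta\mid\pi^\theta)$ in two ways, for $\zeta\in\kk^\circ$. We use the
standard fact that, when a finite group of order prime to $p$ acts on a pro-$p$
group, every stable coset of a stable open normal subgroup contains a fixed point.

\subsection{}
The first computation uses the character of $\pi$.

\begin{lemm}\label{push}
Let $\zeta\in\kk^\circ$. The map $(y,u)\mapsto y\zeta uy^{-1}$ from
$H^1\times H^1_K$ to $\zeta H^1$ sends the product Haar measure to the translate
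of the Haar measure of $H^1$.
\end{lemm}

\begin{proof}
It suffices to check this modulo each $\zeta$-stable open normal subgroup of
$H^1$. Let $P$ be the quotient, a finite $p$-group. The image of $H^1_K$ is the
group $C$ of fixed points of $\zeta$ in $P$. Suppose that
$y\zeta uy^{-1}=y_1\zeta u_1y_1^{-1}$ in $\langle\zeta\rangle\ltimes P$, with
$y,y_1\in P$ and $u,u_1\in C$. Taking the prime-to-$p$ parts of both sides gives
$y\zeta y^{-1}=y_1\zeta y_1^{-1}$. Thus $y_1\in yC$, and $y_1$ determines $u_1$.
The fibres of $P\times C\to\zeta P$ therefore have at most $|C|$ elements. By
counting, all of them have exactly $|C|$ elements.
\end{proof}

\begin{prop}\label{average}
Let $\pi\in\Dd(G)$ and $\zeta\in\kk^\circ$. Then $\zeta u$ is regular for almost
all $u\in H^1_K$, and
\[
\tr(\zeta\mid\pi^\theta)=\int_{H^1_K}\theta_K(u)^{-1}\,\tr\pi(\zeta u)\,du,
\]
the integral being absolutely convergent.
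\end{prop}

\begin{proof}
The operator $\int_{H^1}\theta(x)^{-1}\pi(\zeta x)\,dx$ is the projection onto
$\pi^\theta$ followed by $\pi(\zeta)$. By (J1), we get
\[
\tr(\zeta\mid\pi^\theta)=\int_{H^1}\theta(x)^{-1}\,\tr\pi(\zeta x)\,dx .
\]
If $\zeta x=y\zeta uy^{-1}$ with $y\in H^1$ and $u\in H^1_K$, then
$x=(\zeta^{-1}y\zeta)uy^{-1}$. Since $\zeta$ normalizes $\theta$, we have
$\theta(x)=\theta(u)$. Also $\zeta x$ is regular if and only if $\zeta u$ is, and
then $\tr\pi(\zeta x)=\tr\pi(\zeta u)$. All the assertions now follow from
Lemma~\ref{push}.
\end{proof}

\subsection{}
The second computation uses types. For $\pi\in\Dd(G)$ and $\zeta\in\kk^\circ$, put
\[
S_\pi(\zeta)=\tr(\zeta\mid\V(\pi)).
\]
By \eqref{tensor}, we have
\begin{equation}\label{factor}
\tr(\zeta\mid\pi^\theta)=\tr\kappa(\zeta)\cdot S_\pi(\zeta).
\end{equation}

\begin{lemm}\label{heis}
For $\zeta\in\kk^\circ$, we have $|\tr\kappa(\zeta)|^2=[J^1_K:H^1_K]$.
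\end{lemm}

\begin{proof}
The left side is the trace of conjugation by $\kappa(\zeta)$ on the algebra of
linear endomorphisms of the space of $\eta$. The lines $\mathbf{C}\eta(x)$, for
$x\in J^1/H^1$, span this algebra because $\eta$ is irreducible, and their sum is
direct by dimension. Conjugation permutes these lines as $\zeta$ permutes
$J^1/H^1$. Each fixed coset has a representative $x\in J^1_K$, and then $\eta(x)$
itself is fixed. The trace is thus the number of fixed cosets, which is
$[J^1_K:H^1_K]$.
\end{proof}

\begin{lemm}\label{finite}
If $\pi\in\Dd(G)$ has endo-class $\TT$, there are signs $\epsilon_\chi$ such that
\[
S_\pi=\sum_{\chi\in X(\pi)}\epsilon_\chi\,\chi\quad\text{on }\kk^\circ .
\]
\end{lemm}

\begin{proof}
Write $\pi=L(\rho,r)$ and $\V(\rho)=\sigma_1\oplus\dots\oplus\sigma_b$. By (V2),
every component of $\V(\pi)$ occurs in $\V(\rho)^{\times r}$, and the Jacquet
restriction of $\V(\pi)$ to $\GL_{m_E/r}(\dd)^r$ is $\V(\rho)^{\otimes r}$. By
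(G), only the components occurring in some $\sigma_i^{\times r}$ contribute to
$S_\pi$. Frobenius reciprocity gives
\[
\dim\Hom(\sigma_i^{\times r},\V(\pi))
=\dim\Hom(\sigma_i^{\otimes r},\V(\rho)^{\otimes r})=1 .
\]
So $\sigma_i^{\times r}$ and $\V(\pi)$ share exactly one irreducible component,
and it has multiplicity one in each. By (G) again, it contributes
$\pm\sum_{\chi\in O(\sigma_i)}\chi$. Summing over $i$ gives the result.
\end{proof}

\subsection{}
When $\kk$ is large, a short sum of characters is determined by its values on
$\kk^\circ$.

\begin{lemm}\label{vdm}
If $s\leq|\kk|^{1/2}$, then any $s$ distinct characters
$\chi_1,\dots,\chi_s\in X$ are linearly independent on $\kk^\circ$.
\end{lemm}

\begin{proof}
Let $t$ generate the group $\kk^\times$. If $t^i$, with $i\geq1$, lies in a proper
subfield $\kk_1$, then $|\kk|-1$ divides $i(|\kk_1|-1)$. As
$|\kk_1|\leq|\kk|^{1/2}$, this forces $i>|\kk|^{1/2}$. Hence $t,t^2,\dots,t^s$ lie
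in $\kk^\circ$. The $\chi_j(t)$ are distinct and nonzero, so the Vandermonde
matrix $(\chi_j(t)^i)_{1\leq i,j\leq s}$ is invertible.
\end{proof}

\section{Invariance of the endo-class}

Let $\TT$ be an endo-class of degree dividing $n$. We realize it in both $A$ and
$A'$, and choose $\beta$-extensions $\kappa$ and $\kappa'$. Objects attached to
$A'$ carry a prime; thus $\theta'$ is the transfer of $\theta$. We identify $L'$
with $L$ by an $E$-isomorphism, so that $K$, $\kk$, $X$ and $\Gamma$ are the same
on both sides.

\subsection{}
In this paragraph, \emph{we assume that $d$ divides $[K:F]$}.

\begin{lemm}\label{match}
There is an isomorphism of $K$-algebras $j:A_K\to A'_K$ which carries $H^1_K$,
$J^1_K$ and $\theta_K$ to $H'^1_K$, $J'^1_K$ and $\theta'_K$.
\end{lemm}

\begin{proof}
The algebra $A_K$ is Brauer equivalent to $D\otimes_FK$, which is split by our
assumption. So $A_K$ and $A'_K$ are matrix algebras of the same size over $K$. The
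simple characters $\theta_K$ and $\theta'_K$ are maximal, because $K[\beta]$ is a
maximal subfield. By (S2), it is enough to show that they have the same
endo-class.

Put $E_0=K\cap E$. By (S3), the maximal simple characters $\theta_{E_0}$ and
$\theta'_{E_0}$ are transfers of one another, so they have the same endo-class
over $E_0$. Their interior lifts to $K$ are $\theta_K$ and $\theta'_K$. Since
$K/E_0$ is unramified and $E/E_0$ is totally ramified, $K\otimes_{E_0}E$ is a
field. That endo-class therefore has only one $K/E_0$-lift.
\end{proof}

\begin{prop}\label{compare}
There is a function $c:\kk^\circ\to\mathbf{C}$, of absolute value $1$, such that
$S_{\pi'}=c\cdot S_\pi$ for every $\pi\in\Dd(G)$.
\end{prop}

Note that nothing is assumed about the endo-class of $\pi$.

\begin{proof}
The reduced characteristic polynomial over $F$ of an element of $A_K$ is the norm
from $K$ to $F$ of its reduced characteristic polynomial over $K$, and likewise in
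$A'_K$. Hence, for $\zeta\in\kk^\circ$ and $u\in H^1_K$, the elements $\zeta u$
and $j(\zeta u)=\zeta j(u)$ have the same reduced characteristic polynomial over
$F$. By (J2), we have $\tr\pi'(\zeta j(u))=(-1)^{n-m}\tr\pi(\zeta u)$ for almost
all $u$. Multiply by $\theta'_K(j(u))^{-1}=\theta_K(u)^{-1}$ and integrate.
Proposition~\ref{average} gives
\[
\tr(\zeta\mid\pi'^{\,\theta'})=(-1)^{n-m}\tr(\zeta\mid\pi^\theta).
\]
By Lemmas~\ref{heis} and~\ref{match}, the numbers $\tr\kappa(\zeta)$ and
$\tr\kappa'(\zeta)$ have the same nonzero absolute value. In view of
\eqref{factor}, we may take
$c(\zeta)=(-1)^{n-m}\tr\kappa(\zeta)/\tr\kappa'(\zeta)$.
\end{proof}

\subsection{}\label{star}
We now drop the assumption on $[K:F]$. Fix a multiple $a$ of $d$ such that
$2^a\geq4n^4$. A star will mark the objects attached to $\GL_{am}(D)$ and
$\GL_{an}(F)$, where we use the members of the coherent families of $\kappa$ and
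$\kappa'$. The degree $[K^*:F]=a[K:F]$ is divisible by $d$, so
Proposition~\ref{compare} applies to these two groups. Moreover
$|\kk^*|\geq2^a$, so Lemma~\ref{vdm} applies to any family of at most $2n^2$
characters of $\kk^{*\times}$.

We view $\kk^*$ as an extension of $\kk$ and put
$\chi^*=\chi\circ\N_{\kk^*/\kk}$ for $\chi\in X$. The map $\chi\mapsto\chi^*$ is an
injective homomorphism. For a discrete series representation $\pi=L(\rho,r)$ of
$G$ or $G'$, put $\pi^*=L(\rho,ar)$. It has the same endo-class as $\pi$. If this
is $\TT$, then $X(\pi^*)=\{\chi^*:\chi\in X(\pi)\}$ by the definition of
parametrizing classes. Finally $(\pi^*)'=(\pi')^*$ by (J3). Thus there is a
function $c$ of absolute value $1$ on $\kk^{*\circ}$ such that
\begin{equation}\label{main}
S_{(\pi')^*}=c\cdot S_{\pi^*}\quad\text{for all }\pi\in\Dd(G).
\end{equation}

\begin{theo}\label{thmA}
For every $\pi\in\Dd(G)$, the representations $\pi$ and $\pi'$ have the same
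endo-class.
\end{theo}

\begin{proof}
Take for $\TT$ the endo-class of $\pi'$. By Lemma~\ref{finite}, the function
$S_{(\pi')^*}$ is a sum, with signs, of at least one and at most $n$ distinct
characters. By Lemma~\ref{vdm}, it is not zero. Then \eqref{main} shows that
$\V(\pi^*)\neq0$, that is, $\pi^*$ contains $\theta^*$. By (S1), the endo-class of
$\pi^*$, and hence of $\pi$, is $\TT$.
\end{proof}

\section{The correspondence on inertial classes}

We keep the notation of the previous section. The Jacquet--Langlands
correspondence commutes with unramified twists. By Theorem~\ref{thmA}, there is
therefore a permutation $\Upsilon$ of $\Gamma\backslash X$ such that
$\Upsilon(X(\pi))=X(\pi')$ for all $\pi\in\Dd(G)$ of endo-class $\TT$.

\begin{theo}\label{thmB}
There is a unique $\Gamma$-invariant character $\mu\in X$ such that
$\Upsilon([\alpha])=[\alpha\mu]$ for all $\alpha\in X$.
\end{theo}

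\begin{proof}
Apply \eqref{main} to a representation whose parametrizing class is $[1]$. By
Lemma~\ref{finite}, we get
\[
c=\sum_{\chi\in\Upsilon([1])}\epsilon_\chi\,\chi^*
\]
on $\kk^{*\circ}$, for some signs $\epsilon_\chi$. Expand the relation
$c\bar c-1=0$. Its left side is a linear combination of at most $n^2$ characters,
in which the trivial character has coefficient $|\Upsilon([1])|-1$. By
Lemma~\ref{vdm}, this coefficient is zero. Hence $\Upsilon([1])$ consists of a
single character $\mu$, which is $\Gamma$-invariant, and $c=\pm\mu^*$.

For an arbitrary $\alpha\in X$, the identity \eqref{main} now reads
\[
\sum_{\chi\in\Upsilon([\alpha])}\pm\,\chi^*
=\sum_{\chi\in[\alpha]}\pm\,(\chi\mu)^*
\]
on $\kk^{*\circ}$. At most $2n$ characters are involved, so Lemma~\ref{vdm} shows
that the same ones occur on both sides. Thus $\Upsilon([\alpha])=[\alpha\mu]$.
Uniqueness is seen by taking $\alpha=1$.
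\end{proof}

\section{The essentially tame case}\label{tame}

Assume that $\TT$ is essentially tame, so that $E/F$ is tamely ramified, and take
for $\kappa$ and $\kappa'$ the $\beta$-extensions whose determinants have
$p$-power order. It remains to identify the character $\mu$ of
Theorem~\ref{thmB} with the rectifier of \cite{BH11}. For this we need only one
value of $\Upsilon$.

We recall the definition of the rectifier. The endo-class $\TT$ is defined by a
character $\xi_1$ of the principal units of $E$. Let $\xi$ be a character of
$L^\times$ which agrees with $\xi_1\circ\N_{L/E}$ on principal units, and whose
restriction $\alpha$ to $\kk^\times$ has trivial stabilizer in $\Gamma$. Then
$(L/F,\xi)$ is an admissible pair of degree $n$. Bushnell and Henniart attach to
it cuspidal representations $\Pi(G,\xi)$ and $\Pi(G',\xi)$. By construction
\cite[4.2 and~4.3]{BH11}, these contain the tensor product of $\kappa$,
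respectively $\kappa'$, with the cuspidal representation of Green parameter
$\alpha$. Both thus have parametrizing class $[\alpha]$. By \cite[Theorem~A]{BH11},
we have $\Pi(G,\xi)'=\Pi(G',\xi\nu)$ for a tamely ramified character $\nu$ with
$\nu^2=1$. The \emph{rectifier} is the restriction $\nu_0$ of $\nu$ to
$\kk^\times$. It depends only on $m$, $d$ and $\TT$ \cite[Corollary~6.9]{BH11}.
In our notation,
\begin{equation}\label{BH}
\Upsilon([\alpha])=[\alpha\nu_0]
\quad\text{whenever $\alpha$ has trivial stabilizer in $\Gamma$.}
\end{equation}

\begin{theo}\label{thmC}
We have $\mu=\nu_0$. Consequently $\Upsilon([\alpha])=[\alpha\nu_0]$ for all
$\alpha\in X$.
\end{theo}

\begin{proof}
Put $Q=|\ee|$ and $h=[\kk:\ee]$. Let $\alpha$ generate the cyclic group $X$, which
has order $Q^h-1$. The character $\nu_0$ is $\Gamma$-invariant, since it has order
at most $2$. Comparing \eqref{BH} with Theorem~\ref{thmB}, we get
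$\mu\nu_0^{-1}=\alpha^{Q^i-1}$ for some $i$ with $0\leq i<h$. The left side is
$\Gamma$-invariant, so its order divides $Q-1$. Therefore $Q^h-1$ divides
$(Q-1)(Q^i-1)$, which is smaller than $Q^h-1$. This forces $i=0$, whence
$\mu=\nu_0$.
\end{proof}

\begin{rema}
The results of \cite{BH11} are used only in this section, to identify $\mu$.
Theorems~\ref{thmA} and~\ref{thmB} rely on no previously known case of the
explicit correspondence, and not even on the invariance of the parametric degree.
\end{rema}

\end{document}
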